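\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Theorem}
\newtheorem{mlemma}[mtheorem]{Lemma}
\newtheorem{mproposition}[mtheorem]{Proposition}
\newtheorem{mcorollary}[mtheorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\spe}{{\rm sp}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\nr}{{\rm n}}

\begin{document}

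\title{On the least degree of a point on a Shimura curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_\fd^*$ be the quotient of the Shimura curve of discriminant $\fd$ and
maximal level over a totally real field $F$ by its full Atkin-Lehner group.
This curve has a point of degree at most two over every completion of $F$.
We prove that the least degree of a global point is nevertheless unbounded.
More precisely, for every $d$, a positive proportion of the totally real cubic
fields $F$ admit infinitely many $\fd$ such that $V_\fd^*$ is geometrically
connected and has no point over any extension of $F$ of degree at most $d$.
The obstruction comes from elliptic curves whose Selmer groups have corank at
least three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a totally real number field and let $B$ be a quaternion division
algebra over $F$, of discriminant $\fd$, which is split at exactly one real
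place. A maximal order of $B$ determines a Shimura curve $V_\fd$ over $F$. The
Atkin-Lehner group $W$ acts on it, and we put $V_\fd^*=V_\fd/W$.

For $F=\Q$, Rotger (\cite{Ro}) found all the curves $V_D$ of genus at least two
with infinitely many quadratic points; there is none beyond $D=546$. More
generally, the points of degree at most $d$ on $V_D$ are finite in number once
$D$ is large (\cite{Ab}, \cite{Fr}). Much more should be true. Coleman's
conjecture on endomorphism rings (see \cite{BFGR}) predicts that for large $D$
all these points have complex multiplication, and then for most $D$ there would
be no such points at all. The rational points of $V_D/w_D$ are discussed in this
light by Clark in \cite{Cl2}. One is thus led to ask whether a Shimura curve
without level structure can fail to have points of degree at most $d$, for $d$
arbitrarily large.

The usual methods do not reach this question. Local obstructions work in every
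degree for the curves $X_1^D(N)$ of large level $N$, but $V_D$ has quadratic
points everywhere locally (\cite{Cl1}). Descent arguments such as those of
Jordan (\cite{Jo}) and of Rotger, Skorobogatov and Yafaev (\cite{RSY}) deal with
one number field at a time. Parent and Yafaev (\cite{PaYa}) treat certain curves
$V_{pq}/w_q$ by means of component groups and quotients of rank zero of the
Jacobian, but they point out that $V_D/w_D$ should have no such quotient.

We answer the question in the affirmative for Shimura curves over cubic fields.
Theorem 10 and Corollary 11 show that {\em for every $d$, a positive proportion
of the totally real cubic fields $F$ admit infinitely many discriminants $\fd$
for which $V_\fd^*$ is geometrically connected and has no point over any
extension of $F$ of degree at most $d$}. Connectedness matters here, since a
curve with many geometric components has no points of low degree for trivial
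reasons. The field $F$ depends on $d$, and we do not obtain the corresponding
statement over $\Q$, nor over any other fixed field.

In section 1 we construct many elliptic curves $E_1,\dots,E_k$ which, over a
suitable cubic field, have the same square-free conductor $\fn$ and Selmer
corank at least three. They are all parametrized by $V_\fn$. In section 2 we
prove that only finitely many effective divisors of low degree on $V_\fn$ map to
torsion points of $E_1\times\dots\times E_k$. This rests on an extension to
correspondences of the theorem of \cite{Ro} that a Shimura curve without
elliptic points has only Atkin-Lehner automorphisms. Section 3 contains a
reciprocity law, which restricts the components of a bad fibre that a rational
divisor can meet.

In section 4 we add two primes to the discriminant and take $\fd=\fn\fq\fp$.
The components of $V_\fd$ modulo $\fp$ are labelled by the supersingular points
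of $V_\fn$ modulo $\fq$. A point of low degree on $V_\fd^*$ therefore gives a
supersingular divisor of low degree on $V_\fn$ modulo $\fq$. If $\fp$ is well
chosen, the reciprocity law forces this divisor to be the reduction of one of
the finitely many divisors of section 2. If $\fq$ is well chosen, none of these
has supersingular reduction.

The passage between the two reductions goes back to Ribet, and its use together
with global duality is due to Bertolini and Darmon (\cite{BeDa}; see \cite{Ne}
for totally real fields). They start from Heegner points and bound Selmer
groups. We go the other way, from Selmer classes to an obstruction that applies
to all points. The transfer of Selmer classes along a congruence is also the
principle of visibility (\cite{CrMa}).

{\bfseries Notations.} We write $G_F=\Gal(\bar F/F)$. The residue field of a
prime $\fl$ of $F$ is $\F_\fl$ and its cardinality is $N\fl$. The reduced norm
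of a quaternion $\beta$ is $\nr(\beta)$, a hat denotes tensor product with
$\hat\Z$, and $\cH$ is the upper half plane. An integer $d\geq1$ is fixed
throughout, and $m=16d$.

\section{Elliptic curves with a common conductor}

Choose a finite set $S$ of rational primes, of odd cardinality, which contains
all primes up to $4m^2$. In particular $2,3,13\in S$. Choose also a prime
$p_0\notin S$ and put
$$
c=22(p_0+1)+1,\qquad k=m+cm^4 .
$$

\begin{mproposition}
There are elliptic curves $E_1,\dots,E_k$ over $\Q$, without complex
multiplication and pairwise non-isogenous over $\bar\Q$, each of which has the
following properties.
\begin{enumerate}
\item It has split multiplicative reduction at every prime of $S$.
\item For $p\notin S$, it has good reduction over every totally ramified cubic
extension of $\Q_p$.
\item It has a rational point of infinite order, and its root number is $+1$.
\end{enumerate}
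\end{mproposition}

{\em Proof:} Put $s=(t+1)^2/(4t)$ and $h=s^2+3$, and consider the curve
$$
E_t:\quad y^2=x^3-3h^3x+2h^4s .
$$
Its discriminant is $2^63^4h^8$, and $c_4=144h^3$, $c_6=-1728h^4s$, $j=576h$.
The identities
$$
h^2-3h(s-1)^2+2s(s-1)^3=16s,\qquad \frac{s}{s-1}=\Big(\frac{t+1}{t-1}\Big)^2
$$
show that $E_t$ contains the point
$$
P_t=\Big(\frac{h^2}{s-1},\ \frac{4h^2(t+1)}{(s-1)(t-1)}\Big).
$$
At $t=1$ the curve has good reduction and $P_t$ reduces to the origin. In
residue characteristic zero the kernel of reduction is torsion free, so $P_t$
has infinite order over $\Q(t)$. By Silverman's specialization theorem
(\cite{Si}, III.11), it has infinite order for all but finitely many $t\in\Q$.

Take now $t=3r^2$, where $r$ runs over the positive integers whose set of prime
divisors is exactly $S$. Then
$$
j=1728+\frac{4(3r^2+1)^4}{r^4},\qquad
-c_6=\Big(\frac{12h^2(3r^2+1)}{r}\Big)^2 .
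$$
Let $p\in S$. We have $\ord_p(j)<0$, so $1-1728/j$ is a square in $\Q_p$. Hence
so is $c_4$, because $c_6^2=c_4^3(1-1728/j)$. Thus $-c_4/c_6$ is a square and
$E_t$ is a Tate curve over $\Q_p$ (\cite{Si}, V.5.3). This proves (1).

For $p\notin S$ we have $p\geq5$, the invariant $j$ is integral at $p$, and the
valuation of the discriminant is a multiple of $4$. Over a totally ramified
cubic extension it becomes a multiple of $12$, which gives (2). If such a $p$ is
a prime of bad reduction, then inertia acts through a group of order $3$ and the
local root number is $(\frac{-3}{p})$ (\cite{Roh}). This is $+1$, since $p$
divides $s^2+3$. The global root number is therefore $(-1)^{1+\#S}=+1$.

The curves so obtained have infinitely many $j$-invariants, none of them
integral. A $\bar\Q$-isogeny class without complex multiplication contains only
finitely many rational $j$-invariants, so we can select $k$ curves as required.
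\qed

\vspace{0.3cm}
We fix these curves and put $A=E_1\times\dots\times E_k$. Let $R$ consist of
$p_0$ and the odd primes of bad reduction of $A$. We call a totally real cubic
field $F$ {\em admissible} if every prime of $R$ is totally ramified in $F$ and
$2$ has exactly two prime divisors in $F$. Such a field is not Galois over $\Q$.

From now on $F$ is an admissible field, and $\fn$ is the product of the primes
of $F$ above $S$. Their number is $\#S+1$, which is even.

\begin{mproposition}
Each $E_j$ has conductor $\fn$ over $F$, with split multiplicative reduction at
the primes dividing $\fn$. For every prime $\ell$, the group
$\Sel_{\ell^\infty}(E_j/F)$ has corank at least $3$.
\end{mproposition}

{\em Proof:} The first assertion follows from Proposition 1. It shows that the
root number of $E_j$ over $F$ is $(-1)^{3+\#S+1}=-1$. For an elliptic curve with
non-integral $j$-invariant over a totally real field, the parity of the
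$\ell^\infty$-Selmer corank is the one predicted by the root number
(\cite{DoDo}, Theorem 2.4; for odd $\ell$ this is due to Nekov\'a\v r). So the
corank over $\Q$ is even and positive, while the corank over $F$ is odd and at
least as large. \qed

\section{Correspondences on Shimura curves}

Let $\fd$ be a square-free ideal of $F$ divisible by $\fn$. We let $B_\fd$ be
the quaternion algebra of discriminant $\fd$ which is split at one fixed real
place and ramified at the other two if $\fd$ has an even number of prime
factors, and which is totally definite otherwise. Choose a maximal order $\cO$
and put $U=\hat F^\times\hat\cO^\times$. In the two cases we obtain respectively
a curve $V_\fd$ and a finite set $\cI_\fd$:
$$
V_\fd(\C)=B_\fd^\times\backslash(\C-\R)\times\hat B_\fd^\times/U,\qquad
\cI_\fd=B_\fd^\times\backslash\hat B_\fd^\times/U .
$$
Both carry Hecke correspondences $T_\fl$ for $\fl\nmid\fd$ and Atkin-Lehner
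involutions $w_\fl$ for $\fl\mid\fd$. The latter give an action of
$W_\fd=\prod_{\fl\mid\fd}\Z/2\Z$.

The canonical model $V_\fd$ is a smooth connected projective curve over $F$.
Let $C$ be the narrow class group of $F$ modulo squares. The geometric
components of $V_\fd$ form a principal homogeneous space under $C$, and $T_\fl$
and $w_\fl$ translate them by the class of $\fl$. We put
$J_\fd=\Pic^0(V_\fd)$ and use the following consequences of the work of Jacquet,
Langlands and Carayol (\cite{Ca1}, \cite{Ca2}).

\vspace{0.2cm}
(A) {\em The curve $V_\fd$ has good reduction outside $\fd$. For
$\fl\nmid\fd\ell$, the Frobenius at $\fl$ satisfies $X^2-T_\fl X+N\fl=0$ on the
$\ell$-adic Tate module of $J_\fd$. Over $\bar\Q_\ell$ this module is the direct
sum of the irreducible representations $\rho_\pi$ attached to the Hilbert
newforms $\pi$ of parallel weight two, trivial character and level $\fd$, each
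occurring once. On $\rho_\pi$ the operator $T_\fl$ acts as $a_\fl(\pi)$, and
$w_\fl$ acts trivially if $\pi_\fl$ is the Steinberg representation.}
\vspace{0.2cm}

The prime $13$ was put in $S$ for the sake of the next lemma.

\begin{mlemma}
\begin{enumerate}
\item The curves $V_\fd$ have no elliptic points.
\item If $B_\fd$ is definite, then $B_\fd^\times\cap bUb^{-1}=F^\times$ for all
$b\in\hat B_\fd^\times$, and the stabilizer in $W_\fd$ of any element of
$\cI_\fd$ has order at most $4$.
\item If $\fq\nmid\fn$ and $N\fq\equiv1\pmod{13}$, then $w_\fq$ has no fixed
point on $\cI_{\fn\fq}$.
\end{enumerate}
\end{mlemma}

{\em Proof:} Let $\ft$ be the prime above $13$. Both $-1$ and $-3$ are squares
in $\Q_{13}$. As $[F_\ft:\Q_{13}]=3$, the norm identifies the groups of square
classes of $F_\ft$ and $\Q_{13}$.

Suppose that $\beta\in B_\fd^\times$ has finite order modulo $F^\times$ and that
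$N_{F/\Q}\nr(\beta)$ is a square in $\Q_{13}$. We claim that
$\beta\in F^\times$. Otherwise $\zeta=\beta/\bar\beta$ is a root of unity other
than $1$. If $\zeta=-1$, then $F(\beta)=F(\sqrt{-\nr(\beta)})$. If not, then
$F(\beta)=F(\zeta)$ is $F(\sqrt{-1})$ or $F(\sqrt{-3})$, since $F$ contains no
abelian number field besides $\Q$. In every case $\ft$ splits in $F(\beta)$,
which is impossible because $B_\fd$ is ramified at $\ft$.

If $\beta\in bUb^{-1}$ has totally positive norm, then $\nr(\beta)$ generates
the square of an ideal, so $N_{F/\Q}\nr(\beta)$ is a rational square. This gives
(1). In the definite case $B_\fd^\times/F^\times$ meets every compact subgroup
of $\hat B_\fd^\times/\hat F^\times$ in a finite group, and we obtain the first
half of (2). It follows that a stabilizer in $W_\fd$ is isomorphic to a subgroup
of $B_\fd^\times/F^\times\subset{\rm SO}_3(\R)$. Being an elementary abelian
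$2$-group, it has order at most $4$. Lastly, a fixed point of $w_\fq$ would give
an element $\beta\notin F^\times$, of finite order modulo $F^\times$, with
$N_{F/\Q}\nr(\beta)\in N\fq\cdot\Q^{\times2}$. This contradicts the claim. \qed

\vspace{0.3cm}
In the rest of this section we work with $V=V_\fn$ over $\C$. Its components
have a common genus $g\geq2$, and its Hecke correspondences are \'etale. The
first eigenvalue of the Laplacian on a component $X$ is at least $3/16$
(\cite{Vi}). As in \cite{Ab}, the inequality of Li and Yau then bounds the
gonality:
\begin{equation}\label{gon}
{\rm gon}(X)\geq\frac{3}{32}(g-1)>\frac{g-1}{11}.
\end{equation}

Let $\fp_0$ be the prime above $p_0$ and put $T=T_{\fp_0}$. Since
$\fp_0^3=(p_0)$, the class of $\fp_0$ in $C$ is trivial. So $T$ is a symmetric
correspondence of degree $p_0+1$ which preserves each component.

\begin{mlemma}
Every endomorphism of $J_\fn\otimes\C$ commutes with $T$.
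\end{mlemma}

{\em Proof:} Take $\ell\notin S$. Each $\rho_\pi$ is irreducible and its image
contains a non-trivial unipotent element, coming from inertia at a prime
dividing $\fn$. Hence it remains irreducible on every open subgroup of $G_F$. If
an endomorphism has a non-zero component from $\rho_\pi$ to $\rho_{\pi'}$, it
follows that $\pi'=\pi\otimes\chi$ for a character $\chi$ of finite order.
Comparing determinants gives $\chi^2=1$. Since $\pi$ and $\pi'$ have the same
square-free level, $\chi$ is unramified at all finite places. Thus $\chi$ is a
character of $C$, and $a_{\fp_0}(\pi')=a_{\fp_0}(\pi)$. \qed

\vspace{0.3cm}
By a {\em correspondence} we shall mean an irreducible curve
$\Gamma\subset X\times X'$, where $X$ and $X'$ are components of $V$, on which
neither projection is constant. We write $u$, $v$ for the two projections from
its normalization, $a$, $b$ for their degrees, and $\Gamma(x)=v_*u^*(x)$. The
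proof of the next statement combines the gonality argument of Ogg and of Kenku
and Momose (\cite{Og}, \cite{KeMo}) with the proof of \cite{Ro}, Theorem 2.
Correspondences commuting with Hecke operators are also studied in \cite{ClUl}.

\begin{mproposition}
If $22(p_0+1)\max(a,b)<g-1$, then $\Gamma$ is the support of the restriction to
$X$ of the Hecke correspondence attached to a double coset $U\xi U$.
\end{mproposition}

{\em Proof:} Let $x,x'\in X$. By Lemma 4, the effective divisors
$$
T\Gamma(x)+\Gamma T(x')\qquad\mbox{and}\qquad\Gamma T(x)+T\Gamma(x')
$$
are linearly equivalent. Their degree $2(p_0+1)a$ is less than the gonality, by
(\ref{gon}), so they are equal. Taking $x'$ general, we find that
$T\Gamma(x)=\Gamma T(x)$ for every $x$.

Say that a divisor-valued function {\em splits} at $x$ if near $x$ it is a sum
of holomorphic maps. Thus $\Gamma$ splits at $x$ exactly when $x$ is not a
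branch point of $u$. Locally $T$ is a sum of local isomorphisms. Hence $T\Gamma$
splits at $x$ if and only if $\Gamma$ does, whereas $\Gamma T$ splits at $x$ if
and only if $\Gamma$ splits at every point of $T(x)$. As $T$ is symmetric, it
follows that the finite branch locus of $u$ is stable under $T$. Its inverse
image in $\cH$ is then a discrete set, stable under the units of norm one of a
maximal $\cO_F[1/p_0]$-order. These units are dense in ${\rm SL}_2(\R)$ by
strong approximation, so the set is empty. Therefore $u$ is \'etale, and by
symmetry so is $v$.

Consequently $\Gamma$ is the image of the graph of some
$\alpha\in{\rm SL}_2(\R)$ in $\cH\times\cH$, and $\alpha$ commensurates the
group of units of norm one of $\cO$. Any subgroup of finite index in this group
spans $B_\fn$ over $F$. So $\alpha$ normalizes $B_\fn$, and
$\alpha\in\R^\times B_\fn^\times$ by the Skolem-Noether theorem. This means that
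$\Gamma$ is the image of a component of the Shimura curve of level
$U\cap\xi U\xi^{-1}$, for some $\xi\in\hat B_\fn^\times$. The groups $U$ and
$U\cap\xi U\xi^{-1}$ have the same reduced norms, so only one component of that
curve lies over $X$. \qed

\vspace{0.3cm}
The curves $E_j$ are modular over $F$ (\cite{DNS}). By Proposition 2, (A) and
Faltings' isogeny theorem, there are surjections $J_\fn\to E_j$ over $F$. We
compose them with the map $x\mapsto(2g-2)x-K_x$, where $K_x$ is the canonical
class of the component containing $x$. This gives morphisms
$\varphi_j:V_\fn\to E_j$ over $F$, which we extend additively to divisors. Since
the Hecke correspondences are \'etale and the reduction of $E_j$ at $\fn$ is
split, we have
\begin{equation}\label{eig}
\varphi_j\circ T_\fl=a_\fl(E_j)\,\varphi_j\quad(\fl\nmid\fn),\qquad
\varphi_j\circ w_\fl=\varphi_j\quad(\fl\mid\fn).
\end{equation}
Put $\varphi=(\varphi_1,\dots,\varphi_k):V_\fn\to A$.

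\begin{mtheorem}
There are only finitely many effective divisors $Z$ of degree at most $m$ on
$V_\fn\otimes\C$ such that $\varphi(Z)$ is a torsion point of $A$.
\end{mtheorem}

{\em Proof:} The components of $V$ are conjugate over $F$, so $\varphi_j$ has
the same positive degree on all of them. We may therefore scale the pull-back
$\eta_j$ of an invariant differential of $E_j$ so that it has $L^2$-norm one on
every component. As the $E_j$ are pairwise non-isogenous, $\eta_1,\dots,\eta_k$
are orthonormal on every component. For a correspondence $\Gamma$, put
$$
\gamma_j(\Gamma)=\frac{\langle u^*\eta_j,v^*\eta_j\rangle}{\sqrt{ab}} .
$$
This number does not change if the normalization of $\Gamma$ is replaced by a
finite cover. We first show that
\begin{equation}\label{angle}
{\rm Re}\,\gamma_j(\Gamma)>-1/m\quad
\mbox{for all but at most $cm^2$ indices $j$.}
\end{equation}

Suppose that Proposition 5 applies to $\Gamma$. Then $\gamma_j(\Gamma)$ is the
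eigenvalue of $U\xi U$ on $\eta_j$ divided by its degree. It is a product of
local factors, and the factors at the primes dividing $\fn$ are $1$ by
(\ref{eig}). A non-trivial local double coset at $\fl\nmid\fn$ has degree
$N\fl^{r-1}(N\fl+1)$ and eigenvalue $a_{\fl^r}-a_{\fl^{r-2}}$ for some $r\geq1$,
the second term being absent for $r=1$. By Hasse's bound and the choice of $S$,
the corresponding factor has absolute value at most
$$
(r+1)N\fl^{-r/2}\leq2N\fl^{-1/2}<1/m .
$$
So either $\gamma_j(\Gamma)=1$ or $|\gamma_j(\Gamma)|<1/m$, and (\ref{angle})
holds with no exceptions.

Suppose instead that $g-1\leq22(p_0+1)\max(a,b)$. Let $\|u_*v^*\|$ be the
Hilbert-Schmidt norm of $u_*v^*$ on holomorphic differentials. The K\"unneth
formula gives $\Gamma^2=2ab-2\|u_*v^*\|^2$. By adjunction and the
Riemann-Hurwitz formula,
$$
\Gamma^2+(2g-2)(a+b)\geq(2g-2)\max(a,b).
$$
Hence $\|u_*v^*\|^2\leq ab+(g-1)\min(a,b)$, and
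$$
\sum_j|\gamma_j(\Gamma)|^2\leq\frac{\|u_*v^*\|^2}{ab}
\leq1+\frac{g-1}{\max(a,b)}\leq c .
$$
This proves (\ref{angle}).

Now assume that, for some $e\leq m$, there are infinitely many
$(x_1,\dots,x_e)\in V^e$ with $\sum\varphi(x_i)$ torsion. Let $Y$ be an
irreducible component of positive dimension of their Zariski closure. Torsion
points are dense in the image of $Y$ in $A$. By the Manin-Mumford conjecture,
proved by Raynaud (\cite{Ra2}), this image is a translate of an abelian
subvariety, which is necessarily the product of at most $m$ of the $E_j$. So
$\sum_i\varphi_j(x_i)$ is constant on $Y$ for at least $k-m=cm^4$ indices $j$.

Let $Y_0$ be the normalization of an irreducible curve in $Y$. Discard the
coordinates which are constant on $Y_0$, and let $\delta_i$ be the degrees of
the remaining maps $x_i$ onto their components. For $i\neq l$, the image of
$(x_i,x_l)$ is a correspondence $\Gamma_{il}$. There are fewer than $m^2$ of
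these. By (\ref{angle}) we can find an index $j$ such that
$\sum_ix_i^*\eta_j=0$ and ${\rm Re}\,\gamma_j(\Gamma_{il})>-1/m$ for all
$i\neq l$. Then
$$
0=\Big\|\sum_ix_i^*\eta_j\Big\|^2
\geq\sum_i\delta_i-\frac1m\sum_{i\neq l}\sqrt{\delta_i\delta_l}
\geq\frac1m\sum_i\delta_i>0,
$$
which is absurd. \qed

\section{A reciprocity law for rational divisors}

In this section $\fd=\fm\fp$ is square-free with an even number of prime
factors, $\fp$ is prime and $\fn$ divides $\fm$. Let $K$ be the unramified
quadratic extension of $F_\fp$. We use the Cerednik-Drinfeld theorem over
totally real fields (\cite{BoZi}, \cite{Va}; see also \cite{Ne}) in the
following form. Regularity holds because the uniformizing groups act freely on
the Bruhat-Tits tree, by Lemma 3.2.

\vspace{0.2cm}
(B) {\em The curve $V_\fd\otimes K$ is a disjoint union of Mumford curves. It
has a regular semistable model whose special fibre has components $C_{x,i}$,
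indexed by $(x,i)\in\cI_\fm\times\Z/2\Z$. The neighbours of $(x,i)$ in the dual
graph are the $(x',i+1)$ with $x'$ in $T_\fp(x)$, counted with multiplicity. For
$\fl\neq\fp$, the operators $T_\fl$ and $w_\fl$ extend to finite \'etale
correspondences of the model and act on the components through $\cI_\fm$.}
\vspace{0.2cm}

For a divisor $Z$ defined over an unramified extension of $F_\fp$, with closure
$\bar Z$ in this model, put
$$
\spe(Z)=\sum_{x,i}(\bar Z\cdot C_{x,i})\,x\ \in\Z[\cI_\fm].
$$
The map $\spe$ preserves degrees and effectivity, and commutes with $T_\fl$ and
$w_\fl$ for $\fl\neq\fp$.

Let $E$ be one of the curves $E_j$ and write $a_\fl=a_\fl(E)$. Let $\ell\geq5$
be a prime, unramified in $F$ and prime to $\fd$, such that $G_F$ acts on
$E[\ell]$ through all of $\GL_2(\F_\ell)$. Let $n>1$ be a power of $\ell$. The
computation at $\fp$ in the next proof is that of the first reciprocity law of
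\cite{BeDa}, arranged so that no multiplicity one theorem is needed.

\begin{mproposition}
Assume that
\begin{enumerate}
\item $N\fp\not\equiv\pm1\pmod\ell$ and $a_\fp\equiv N\fp+1\pmod n$;
\item there is a class $y\in\Sel_n(E/F)$ which is locally trivial at the primes
dividing $\fm$ and generates $H^1_{\rm ur}(F_\fp,E[n])$.
\end{enumerate}
Let $\theta:\Z[\cI_\fm]\to\Z/n\Z$ be a homomorphism such that
$\theta\circ T_\fl=a_\fl\theta$ for all $\fl\nmid\fm$. Then $\theta(\spe(Z))=0$
for every $F$-rational divisor $Z$ on $V_\fd$.
\end{mproposition}

{\em Proof:} The divisor $Z$ has the same degree on all geometric components.
Replace it by $(T_\fl-N\fl-1)Z$, where $\fl\nmid\fd$ is such that
$a_\fl-N\fl-1$ is prime to $\ell$. We may thus assume that $Z$ defines a point
$z\in J(F)$, where $J=J_\fd$.

By (B), $J\otimes K$ is the rigid analytic quotient of a split torus, with
cocharacter group $\Lambda$ say, by a lattice of $K$-rational points. Lift $z$
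to $\tilde z\in\Lambda\otimes K^\times$. There is a Hecke equivariant surjection
from $\Lambda$ onto the group $\Phi$ of components of the N\'eron model of $J$,
and it takes $\ord(\tilde z)$ to the component of $z$. On the other hand, $\Phi$
is the group of multidegrees of total degree zero on each connected component,
modulo the multidegrees of the $C_{x,i}$. The multidegree of $C_{x,i}$ maps to
$(T_\fp-N\fp-1)x$ in $\Z[\cI_\fm]$, and $\theta$ kills this element by (1). So
$\theta$ induces a homomorphism
$$
\theta':\Lambda\longrightarrow\Phi\longrightarrow\Z/n\Z,\qquad
\theta'(\ord(\tilde z))=\theta(\spe(Z)).
$$
It vanishes on $I\Lambda$, where $I$ is the ideal of the Hecke algebra generated
by the $T_\fl-a_\fl$ with $\fl\nmid\fd$.

We next extend $\theta'$ to a map of Galois modules. Put $Q=J[n]/IJ[n]$, and let
$G$ be a finite quotient of $G_F$ through which it acts on $J[n]$ and $E[n]$. By
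(A) and Chebotarev's theorem, every $\sigma\in G$ satisfies on $Q$ its
characteristic polynomial on $E[n]$. Let $\mathcal R$ be the quotient of
$(\Z/n\Z)[G]$ by the two-sided ideal generated by these relations. By \cite{BLR},
$\mathcal R/\ell\mathcal R\cong M_2(\F_\ell)$. Hence $\mathcal R$ is generated
by four elements as a group, and the surjection $\mathcal R\to{\rm End}(E[n])$
is bijective. It follows that $Q\cong E[n]\otimes Q_0$ for a $\Z/n\Z$-module
$Q_0$ with trivial Galois action.

The square of a Frobenius element at $\fp$ acts as $N\fp^2$ on the submodule
$\Lambda\otimes\mu_n$ of $J[n]$, and trivially on the quotient. As $N\fp^2-1$ is
prime to $\ell$, this submodule is the $N\fp^2$-eigenspace, and it is a direct
summand as a Hecke module. By (1), the corresponding eigenspace $E^+$ of $E[n]$
is cyclic of order $n$. Therefore
$$
(\Lambda/I\Lambda)\otimes\mu_n=E^+\otimes Q_0 .
$$
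Choose an isomorphism of groups $\mu_n\cong E^+$. Then $\theta'$ gives a
homomorphism $E^+\otimes Q_0\to E^+$, which must have the form $1\otimes f_0$
with $f_0:Q_0\to\Z/n\Z$. The same formula defines a $G_F$-equivariant map
$f:J[n]\to E[n]$, whose restriction to $\Lambda\otimes\mu_n$ is
$\theta'\otimes1$.

Let $\kappa\in H^1(F,E[n])$ be the image under $f$ of the Kummer class of $z$.
We may compute it at $\fp$ with an $n$-th root of $\tilde z$. Its restriction to
inertia is then seen to be $\theta(\spe(Z))$ times the tame character, which
maps onto $\mu_n\cong E^+$. So it suffices to prove that $\kappa$ is unramified
at $\fp$.

The local Tate pairings of $\kappa$ and $y$ add up to zero. They vanish at the
real places because $n$ is odd, at the primes dividing $\fm$ by (2), and at the
primes not dividing $\fd\ell$ because both classes are unramified there. At a
prime above $\ell$, both $J$ and $E$ have good reduction, and $f$ extends to a
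map of finite flat group schemes by \cite{Ra1}. So $\kappa$ lies there in the
flat cohomology of $E[n]$, which is the image of the local Kummer map and is
orthogonal to $y$. Hence the pairing vanishes at $\fp$ as well. Since $y$
generates $H^1_{\rm ur}(F_\fp,E[n])$, and this group is its own annihilator,
$\kappa$ is unramified at $\fp$. \qed

\section{Shimura curves without points of low degree}

It remains to choose the primes $\fq$ and $\fp$. For the first one we need
Carayol's description of the supersingular locus (\cite{Ca1}, section 11).

\vspace{0.2cm}
(C) {\em For $\fq\nmid\fn$, the supersingular points of the reduction of $V_\fn$
modulo $\fq$ are in bijection with $\cI_{\fn\fq}$. The bijection respects
$T_\fl$ and $w_\fl$ for $\fl\neq\fq$, and it takes the Frobenius of $\F_\fq$ to
$w_\fq$.}
\vspace{0.2cm}

Reducing $\varphi$ modulo $\fq$, we obtain a homomorphism
$$
\psi=(\psi_1,\dots,\psi_k):\Z[\cI_{\fn\fq}]\longrightarrow A(\F_\fq),\qquad
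\psi(x)=\varphi(x+w_\fq x).
$$
By (\ref{eig}) and (C), it is invariant under $W_{\fn\fq}$, and
$\psi_j\circ T_\fl=a_\fl(E_j)\psi_j$ for $\fl\nmid\fn\fq$.

Let $H/F$ be the class field with group $C$. Let $\mathcal G\subset\GL_2^k$ be
the group of $k$-tuples of matrices with a common determinant. By the open image
theorem for products of elliptic curves (\cite{Se}, \cite{Ri}), the Galois
action on the torsion of $A$ has open image in $\mathcal G(\hat\Z)$. We may
therefore fix a finite set $\Sigma$ of primes, containing $S$ and the primes
ramified in $F$, such that
\begin{itemize}
\item[(i)] $\Gal(\bar F/H)$ maps onto
$\prod_{\ell\notin\Sigma}\mathcal G(\Z_\ell)$;
\item[(ii)] $E_j(F_\fl)$ is $\ell$-divisible for all $j$, all $\fl\mid\fn$ and
all $\ell\notin\Sigma$.
\end{itemize}

\begin{mlemma}
There are infinitely many primes $\fq\nmid\fn$ with the following two
properties. The order of $A(\F_\fq)$ is prime to $\fq$. For every non-zero
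effective $Z_0\in\Z[\cI_{\fn\fq}]$ of degree at most $8d$, the order of
$\psi(Z_0)$ is divisible by a prime outside $\Sigma$.
\end{mlemma}

{\em Proof:} The points occurring in the divisors of Theorem 6 form a finite set
stable under ${\rm Aut}(\C/F)$, so they are algebraic. Let $L/F$ be a finite
Galois extension over which these points, $A[2]$ and $\mu_{13}$ are rational.
Fix a prime $\fq_0$, not above $\Sigma$, which splits completely in $L$. Let $M$
be the largest divisor of $\#A(\F_{\fq_0})$ composed of primes in $\Sigma$, and
put $M'=M\prod_{\ell\in\Sigma}\ell$.

Consider the primes $\fq$ of degree one, not above $\Sigma$, which have the same
Frobenius class as $\fq_0$ in $L(A[M'])$. There are infinitely many of them. We
have $\#A(\F_\fq)\equiv\#A(\F_{\fq_0})\pmod{M'}$, so the $\Sigma$-part of
$\#A(\F_\fq)$ is again $M$. Each $\#E_j(\F_\fq)$ is a multiple of $4$ smaller
than $4N\fq$, and is therefore prime to $\fq$.

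For $e\leq m$, the equation $M\sum\varphi(x_i)=0$ defines a closed subscheme of
the $e$-th power of the smooth model of $V_\fn$ away from $\fn$. By Theorem 6
its generic fibre is finite, and all its geometric points there are rational
over $L$. Hence, if $N\fq$ is large, every solution over $\bar\F_\fq$ is the
reduction of a solution over $L$. As $\fq$ splits completely in $L$, its
coordinates $x_i$ are rational over $\F_\fq$. But $N\fq\equiv1\pmod{13}$, so by
(C) and Lemma 3.3 no supersingular point is rational over $\F_\fq$. Applying
this to the supersingular divisor $Z_0+w_\fq Z_0$, whose degree is at most
$16d=m$, we find that $M\psi(Z_0)\neq0$. \qed

\vspace{0.3cm}
Fix such a prime $\fq$. Let $\Pi$ be the set of primes $\ell\notin\Sigma$ which
divide $\#A(\F_\fq)$, and let $n_\ell$ be the exact power of $\ell$ in this
number.

\begin{mlemma}
In each class of $C$ there is a set of primes $\fp$ of positive density such
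that conditions (1) and (2) of Proposition 7 hold with $\fm=\fn\fq$, $E=E_j$ and
$n=n_\ell$, for all $j$ and all $\ell\in\Pi$.
\end{mlemma}

{\em Proof:} Let $\ell\in\Pi$. Since $E_j(F)[\ell]=0$, Proposition 2 shows that
$\Sel_{n_\ell}(E_j/F)$ contains $(\Z/n_\ell\Z)^3$. Localization at $\fq$ maps
this subgroup to $E_j(\F_\fq)/n_\ell E_j(\F_\fq)$, so its image is generated by
two elements. Its kernel therefore contains a class $y_{j,\ell}$ of order
$n_\ell$. By (ii), this class is locally trivial at the primes dividing $\fn$
too. We represent it by a cocycle of the same name.

By (i) there is an element $\sigma_0\in G_F$, with any prescribed image in
$\Gal(H/F)$, which acts on every $E_j[n_\ell]$ as the diagonal matrix with
entries $1$ and $2$. Let $H'$ be the field generated over $H$ by the
$A[n_\ell]$, $\ell\in\Pi$. The cocycle $(n_\ell/\ell)y_{j,\ell}$ has a non-zero
class in $H^1(F,E_j[\ell])$. Its restriction to $H'$ is still non-zero: by (i),
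$\Gal(H'/F)$ has a central element acting as $-1$, so that
$H^1(\Gal(H'/F),E_j[\ell])=0$. These restrictions define a $G_F$-equivariant
homomorphism
$$
\Gal(\bar F/H')\longrightarrow\bigoplus_{j,\ell}E_j[\ell].
$$
The summands are simple and pairwise non-isomorphic, again by (i), so this map
is onto. For $\tau\in\Gal(\bar F/H')$ we have
$y_{j,\ell}(\tau\sigma_0)=y_{j,\ell}(\tau)+y_{j,\ell}(\sigma_0)$. We can thus
choose $\sigma=\tau\sigma_0$ such that $y_{j,\ell}(\sigma)$ generates the cyclic
group $E_j[n_\ell]/(\sigma-1)E_j[n_\ell]$ for all $j$ and $\ell$.

Take for $\fp$ any prime not dividing $\fn\fq\prod_{\ell\in\Pi}\ell$ whose
Frobenius is conjugate to $\sigma$ in the finite Galois extension of $F$ cut out
by $H'$ and the $y_{j,\ell}$. Then (2) holds. Moreover $N\fp\equiv2$ and
$a_\fp(E_j)\equiv3$ modulo $n_\ell$, which gives (1) since $\ell\geq5$. \qed

\vspace{0.3cm}
We can now put the pieces together.

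\begin{mtheorem}
For every $d\geq1$ there is a finite set $R$ of odd primes with the following
property. Let $F$ be a totally real cubic field in which the primes of $R$ are
totally ramified and $2$ has exactly two prime divisors. Then there are
infinitely many discriminants $\fd$ such that the curve $V_\fd^*=V_\fd/W_\fd$
has no point over any extension of $F$ of degree at most $d$.

If the narrow class group of $F$ has $2$-rank at most one, then infinitely many
of these curves are geometrically connected.
\end{mtheorem}

{\em Proof:} Let $R$ be as in section 1. Take $\fq$ as in Lemma 8 and $\fp$ as
in Lemma 9. Put $\fd=\fn\fq\fp$ and let $\omega$ be the number of its prime
factors.

Suppose that $V_\fd^*$ has a closed point of degree $e\leq d$. Lift its
geometric points to $P_1,\dots,P_e\in V_\fd(\bar F)$ and put
$$
Z=\sum_{i=1}^e\ \sum_{w\in W_\fd}w(P_i).
$$
This divisor does not depend on the lifts, so it is $F$-rational. Its
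specialization $\spe(Z)\in\Z[\cI_{\fn\fq}]$ at $\fp$ is effective, of degree
$2^\omega e$, and invariant under the group $W_{\fn\fq}$ of order
$2^{\omega-1}$. By Lemma 3.2, the cardinality of each orbit of this group is a
multiple of $2^{\omega-3}$. Since $\psi$ is constant on orbits,
$$
\psi(\spe(Z))=2^{\omega-3}\,\psi(Z_0)
$$
for an effective $Z_0\in\Z[\cI_{\fn\fq}]$ of degree $8e$.

By Lemma 8, the order of $\psi(Z_0)$ is divisible by some $\ell\in\Pi$, and
$\ell$ is odd and prime to $\fd$. Hence there are an index $j$ and a
homomorphism $\lambda:E_j(\F_\fq)\to\Z/n_\ell\Z$ such that
$\lambda(\psi_j(\spe(Z)))\neq0$. This contradicts Proposition 7, applied to
$\theta=\lambda\circ\psi_j$.

The geometric components of $V_\fd^*$ form a principal homogeneous space under
the quotient of $C$ by the classes of the primes dividing $\fd$. If
$\#C\leq2$, Lemma 9 allows us to take $\fp$ generating $C$, and then $V_\fd^*$
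is geometrically connected. \qed

\begin{mcorollary}
Let $d\geq2$. A positive proportion of the totally real cubic fields $F$,
ordered by discriminant, admit infinitely many $\fd$ such that
\begin{enumerate}
\item $V_\fd^*$ is geometrically connected;
\item $V_\fd^*$ has no point of degree at most $d$ over $F$;
\item $V_\fd^*$ has a point of degree at most $2$ over every completion of $F$.
\end{enumerate}
In particular, the symmetric powers ${\rm Sym}^{2i}\,V_\fd^*$ with
$2\leq2i\leq d$ all violate the Hasse principle over $F$.
\end{mcorollary}

{\em Proof:} Admissibility is a condition at finitely many primes, so the
admissible fields have positive density by the theorem of Davenport and
Heilbronn. By \cite{BhVa}, Theorem 1(c), the average of $\#C$ over these fields
is $2$. Hence at least two thirds of them have $\#C\leq2$, and Theorem 10 gives
(1) and (2).

Property (3) holds for every $\fd$, already on $V_\fd$ (compare \cite{Cl1}). It
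is clear at the real places. Given a prime $\fl$, choose a totally imaginary
quadratic extension $F'/F$ in which $\fl$ and the primes dividing $\fd$ are
inert. Then $V_\fd$ has points with complex multiplication by $\cO_{F'}$. By
Shimura's reciprocity law they are defined over the class field of $F'$ whose
group is the quotient of $\Pic(\cO_{F'})$ by the image of $\Pic(\cO_F)$. The
prime $\fl\cO_{F'}$ splits completely in this field, so we obtain a point over
$F'\otimes_FF_\fl$. \qed

\vspace{0.3cm}
{\em Remark: } Any curve which maps to $V_\fd^*$ over $F$ inherits the absence
of points of degree at most $d$. This applies to $V_\fd$ itself, to all its
Atkin-Lehner quotients, and to all its twists by homomorphisms $G_F\to W_\fd$.

\vspace{0.3cm}
{\em Remark: } The role of the cubic field is to absorb the additive reduction
of the curves $E_j$, so that they acquire a common conductor. To argue in the
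same way over $\Q$ one would need, to begin with, arbitrarily many non-isogenous
semistable elliptic curves with the same conductor. We do not know whether they
exist.

\end{document}
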